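\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[colorlinks,citecolor=magenta,linkcolor=blue]{hyperref}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\newtheorem{eg}[thm]{Example}
\newtheorem{question}[thm]{Question}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\Pol}{\operatorname{Pol}}
\newcommand{\QSym}{\operatorname{QSym}}
\newcommand{\QSCoinv}{\operatorname{QSCoinv}}
\newcommand{\Fl}{\mathrm{Fl}}
\newcommand{\HHMP}{\mathrm{HHMP}}
\newcommand{\RTSeq}{\mathrm{RTSeq}}
\newcommand{\For}{\mathsf{For}}
\newcommand{\ev}{\operatorname{ev}_0}
\newcommand{\sR}{\mathsf R}
\newcommand{\sT}{\mathsf T}
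\newcommand{\sr}{\mathsf r}
\newcommand{\st}{\mathsf t}
\newcommand{\eps}{\varepsilon}
\newcommand{\fP}{\mathfrak P}

\title[Quasisymmetric coinvariants, one variable at a time]
{The geometry of quasisymmetric coinvariants,\\ one variable at a time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Nadeau--Spink--Tewari that the integral
cohomology of the flag variety restricts to the ring of quasisymmetric
coinvariants on the HHMP toric complex. The kernel of the restriction and the
quasisymmetric ideal are shown to obey the same recursion.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Write $\Pol_n=\ZZ[x_1,\dots,x_n]$. Following Stanley \cite{Sta} and Gessel
\cite{Ges}, a polynomial in $\Pol_n$ is \emph{quasisymmetric} if, for all
$a_1,\dots,a_k\ge1$, its coefficient of $x_{i_1}^{a_1}\cdots x_{i_k}^{a_k}$ is
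independent of the choice of $i_1<\dots<i_k$. These polynomials form a ring
$\QSym_n$. Those without constant term generate an ideal $\QSym_n^+$ of $\Pol_n$,
and
\[
\QSCoinv_n\coloneqq\Pol_n/\QSym_n^+
\]
is the ring of quasisymmetric coinvariants of Aval--Bergeron--Bergeron
\cite{ABB}.

Nadeau--Spink--Tewari \cite{NST} found this ring in geometry. Inside the flag
variety $\Fl_n$ lies a union $\HHMP_n$ of toric Richardson varieties, studied
earlier by Harada--Horiguchi--Masuda--Park \cite{HHMP} and Lian \cite{Lian}. The
main theorem of \cite{NST} (Theorem~\ref{thm:B} below) says that the image of
$H^\bullet(\Fl_n)$ in $H^\bullet(\HHMP_n)$ is $\QSCoinv_n$.

Their proof has three parts. A Serre spectral sequence shows that a class on
$\HHMP_n$ is determined by its restrictions to the components. Toric intersection
theory and a classification of the orbit closures then reduce its vanishing to
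that of certain degrees. Finally \cite[Theorem 9.7]{NSTa}, which rests on the
theory of the forest polynomials of \cite{NT}, identifies the common kernel of
these degree maps with $\QSym_n^+$. That result is also an input to the later
computation of the cohomology of the quasisymmetric flag variety \cite{BGNST}.
Since $\HHMP_n$ is built from $\HHMP_{n-1}$ in a single step, one can ask the
following.

\begin{question}\label{q}
Is $\QSym_n^+$ built from $\QSym_{n-1}^+$ by the same step, for an elementary
reason?
\end{question}

\subsection{One recursion for two ideals}
We show that it is. With $\sR_i,\sT_i\colon\Pol_n\to\Pol_{n-1}$ the operators of
\cite{NSTa}, recalled below, define $K_1=x_1\Pol_1$ and
\begin{equation}\label{eq:K}
K_n\coloneqq\{f\in\Pol_n\mid \sR_if,\ \sT_if\in K_{n-1}\text{ for }1\le i\le n-1\}
\qquad(n\ge2).
\end{equation}
The projective bundle formula and Mayer--Vietoris show that $K_n$ is the kernel
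of $\Pol_n\to H^\bullet(\HHMP_n)$. To see that $K_n=\QSym_n^+$, we subtract
elements of $\QSym_n^+$ from a given $f\in K_n$ so as to make it quasisymmetric in
two variables, then in three, and so on. Each step is possible because of the
exact sequence
\[
0\to\QSym_{i+1}[x_{i+2},\dots,x_n]\to\QSym_i[x_{i+1},\dots,x_n]
\xrightarrow{\ \sT_i\ }\QSym_{i-1}[x_i,\dots,x_{n-1}]\to0 .
\]
The proof of Theorem~\ref{thm:B} thus needs no forests, toric geometry, Bruhat
order, or basis of $\QSCoinv_n$. It quotes no theorem about quasisymmetric
polynomials, and it works over $\ZZ$.

\subsection{Earlier work}
The operators $\sR_i$ and the embeddings $\Psi_i$ below go back to
Bergeron--Sottile \cite{BS}. The operators $\sT_i$, the test
\eqref{eq:test} for quasisymmetry and the rule \eqref{eq:linear} are from
\cite{NSTa}. The description of $\HHMP_n$ as a chain of $\PP^1$-bundles is from
\cite[\S4, \S7]{NST}; we verify it directly. What we add is the argument of
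Section~\ref{sec:algebra}, and the observation that \eqref{eq:expand} lets the
induction run on cohomology classes instead of degrees. Our intermediate rings
imitate the classical chain of rings of polynomials symmetric in the first $i$
variables. The related rings $\QSym_i\otimes\QSym_{n-i}$ are studied by other
methods in \cite{BGST}.

\subsection*{Outline of Paper}
Section~\ref{sec:results} states the results. Section~\ref{sec:algebra} answers
Question~\ref{q}. Sections~\ref{sec:geometry} and~\ref{sec:flag} contain the
geometry and complete the proof of Theorem~\ref{thm:B}. For completeness,
Section~\ref{sec:cycles} proves the companion Theorem~\ref{thm:A} of \cite{NST}.

\section{Results}\label{sec:results}

A point of $\Fl_n$ is a flag $V=(0=V_0\subset V_1\subset\dots\subset V_n=\CC^n)$.
Cohomology has integer coefficients. Sending $x_j$ to $-c_1(V_j/V_{j-1})$ defines
a surjection $\Pol_n\to H^\bullet(\Fl_n)$ \cite{Bor}, and we use the same letter
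for a polynomial, its class, and the restrictions of that class.

Put $E_q=\langle e_1,\dots,e_q\rangle$ and $E^q=\langle e_{q+1},\dots,e_n\rangle$.
For $u,v\in S_n$ the Schubert variety $X^v$ and the opposite Schubert variety
$X_u$ are the sets of flags satisfying, respectively,
\begin{align}
\dim(V_p\cap E_q)&\ge\#\{j\le p\mid v(j)\le q\},\label{eq:schub}\\
\dim(V_p\cap E^q)&\ge\#\{j\le p\mid u(j)>q\}\label{eq:opp}
\end{align}
for all $0\le p\le n$ and $1\le q\le n$; see \cite[\S10.5]{Ful}. The Richardson
variety is $X^v_u=X^v\cap X_u$.

\subsection{The operations $\sR_i$ and $\sT_i$}
For $f\in\Pol_n$ set
\begin{align*}
\sR_if&\coloneqq f(x_1,\dots,x_{i-1},0,x_i,\dots,x_{n-1}) &&(1\le i\le n),\\
\sT_if&\coloneqq(\sR_{i+1}f-\sR_if)/x_i &&(1\le i\le n-1).
\end{align*}
Let $\RTSeq_n$ consist of the words of length $n$ whose $m$th letter is one of
$\sr_1,\dots,\sr_m$ or $\st_1,\dots,\st_{m-1}$. Replacing $\sr_i$ by $\sR_i$ and
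$\st_i$ by $\sT_i$ turns such a word $\Omega$ into a composite
$\Pi_\Omega\colon\Pol_n\to\Pol_0=\ZZ$.

For $w\in S_{n-1}$, let $\eps_iw\in S_n$ be obtained in one-line notation by
adding $1$ to every entry and then inserting a $1$ in position $i$. Attach to
$\Omega\in\RTSeq_n$ a pair $u(\Omega),v(\Omega)\in S_n$ as follows. The word
$\sr_1$ gives the identity of $S_1$ twice. Appending $\sr_i$ replaces $(u,v)$ by
$(\eps_iu,\eps_iv)$, and appending $\st_i$ replaces it by $(\eps_iu,\eps_{i+1}v)$.
Put $X(\Omega)\coloneqq X^{v(\Omega)}_{u(\Omega)}$.

\subsection{Duality with forest polynomials}
This subsection is needed only in Section~\ref{sec:cycles}. A word
$\Omega\in\RTSeq_n$ grows a forest $\widehat F(\Omega)$ of plane binary trees with
$n$ ordered leaves: the letter $\sr_i$ inserts a one-node tree as the $i$th leaf,
and $\st_i$ gives two children to the $i$th leaf. Let $\For_n$ be the set of
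forests in which the leaves of each tree are consecutive. These are exactly the
forests grown by words
\begin{equation}\label{eq:sorted}
\sr_{j_1}\cdots\sr_{j_{n-k}}\st_{i_1}\cdots\st_{i_k}\in\RTSeq_n .
\end{equation}
If \eqref{eq:sorted} grows $F$, write $\sT_F=\sT_{i_1}\cdots\sT_{i_k}$. The
\emph{quasisymmetric Schubert cycle} $X(F)$ is the translate
$u(\Omega)^{-1}X(\Omega)$, for any $\Omega$ with $\widehat F(\Omega)=F$. Our
argument applies to every choice of these words.

Append infinitely many one-node trees to each forest, so that
$\For_n\subset\For_{n+1}$, and call the forest without internal nodes
$\varnothing$. The \emph{forest polynomials} \cite[Theorem 6.1]{NSTa} are the
homogeneous polynomials $\fP_G$, lying in $\Pol_n$ for $G\in\For_n$, determined by
$\fP_\varnothing=1$ and
\begin{equation}\label{eq:forest}
\sT_i\fP_G=\begin{cases}\fP_{G/i}&\text{if the leaves $i,i+1$ of $G$ are siblings,}\\
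0&\text{otherwise,}\end{cases}
\end{equation}
where $G/i$ is $G$ with those two leaves deleted. Write $\ev f$ for the constant
term of $f$, and $\deg_Xf=\int_Xf$.

\begin{maintheorem}[{\cite[Theorem A]{NST}}]\label{thm:A}
Let $F,G\in\For_n$ and $f\in\Pol_n$. Then $\deg_{X(F)}f=\ev\sT_Ff$ and
$\deg_{X(F)}\fP_G=\delta_{F,G}$. Each class $[X(\Omega)]\in H^\bullet(\Fl_n)$ with
$\Omega\in\RTSeq_n$ has a unique expansion in the classes $[X(F)]$, $F\in\For_n$,
and the coefficients are nonnegative integers.
\end{maintheorem}

\subsection{The $\Omega$-flag variety}
This is the union
\[
\HHMP_n\coloneqq\bigcup_{\Omega\in\RTSeq_n}X(\Omega),
\]
with its inclusion $\psi\colon\HHMP_n\to\Fl_n$.

\begin{maintheorem}[{\cite[Theorem B]{NST}}]\label{thm:B}
For every $n\ge1$ the kernel of $\Pol_n\to H^\bullet(\HHMP_n)$ is $\QSym_n^+$.
Hence $\psi^*H^\bullet(\Fl_n)\cong\QSCoinv_n$ as graded rings.
\end{maintheorem}

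\section{A recursion for $\QSym_n^+$}\label{sec:algebra}

The goal of this section is the following answer to Question~\ref{q}.

\begin{thm}\label{thm:algebra}
We have $K_n=\QSym_n^+$ for all $n\ge1$.
\end{thm}

\subsection{Partially quasisymmetric polynomials}
For $0\le i\le n$ put
\[
A_{n,i}\coloneqq\QSym_i[x_{i+1},\dots,x_n]\subset\Pol_n,
\]
where $\QSym_0=\ZZ$. For $j<i$, the equation $\sR_jf=\sR_{j+1}f$ says that the
coefficient of a monomial in $f$ does not change when a zero exponent is moved
from position $j$ to position $j+1$. Therefore
\begin{equation}\label{eq:test}
f\in A_{n,i}\iff\sR_1f=\dots=\sR_if .
\end{equation}
As the $\sR_j$ are ring homomorphisms, we get a chain of subrings
\[
\Pol_n=A_{n,0}=A_{n,1}\supset A_{n,2}\supset\dots\supset A_{n,n}=\QSym_n .
\]

For $q\in\QSym_n$ let $\bar q$ be the common value of the $\sR_jq$. The map
$q\mapsto\bar q$ preserves constant terms. It sends $\QSym_n$ onto $\QSym_{n-1}$,
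since a sum $M_{a_1\cdots a_k}=\sum_{i_1<\dots<i_k}x_{i_1}^{a_1}\cdots x_{i_k}^{a_k}$
in $n-1$ variables lifts to the same sum in $n$ variables. For $f\in\Pol_n$ we have
\begin{equation}\label{eq:linear}
\sR_i(qf)=\bar q\,\sR_if,\qquad\text{and hence}\qquad\sT_i(qf)=\bar q\,\sT_if .
\end{equation}

\begin{defn}
Let $J_{n,i}$ be the ideal of $A_{n,i}$ generated by the elements of $\QSym_n$
without constant term. In particular $J_{n,0}=J_{n,1}=\QSym_n^+$.
\end{defn}

\begin{lem}\label{lem:onto}
For $1\le i\le n-1$, the operator $\sT_i$ maps $A_{n,i}$ onto $A_{n-1,i-1}$ with
kernel $A_{n,i+1}$, and it maps $J_{n,i}$ onto $J_{n-1,i-1}$.
\end{lem}

\begin{proof}
The kernel is given by \eqref{eq:test}. The operator $\sT_i$ is linear over
$\ZZ[x_1,\dots,x_{i-1}]$ and sends $\ZZ[x_i,\dots,x_n]$ into
$\ZZ[x_i,\dots,x_{n-1}]$. So it sends $A_{n,i-1}$, and in particular $A_{n,i}$,
into $A_{n-1,i-1}$. The latter ring is spanned by the products
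$\bar p\cdot h(x_i,\dots,x_{n-1})$ with $p\in\QSym_i$ and $h$ arbitrary, and
\[
\sT_i\bigl(-x_{i+1}\cdot p\cdot h(x_{i+1},\dots,x_n)\bigr)
=\bar p\cdot h(x_i,\dots,x_{n-1}).
\]
This proves $\sT_iA_{n,i}=A_{n-1,i-1}$. The last assertion now follows from
\eqref{eq:linear} and the surjectivity of $q\mapsto\bar q$.
\end{proof}

\subsection{The induction}
\begin{proof}[Proof of Theorem~\ref{thm:algebra}]
We prove that
\begin{equation}\label{eq:claim}
K_n\cap A_{n,i}=J_{n,i}\qquad(0\le i\le n).
\end{equation}
The theorem is the case $i=0$, which is the same statement as the case $i=1$. For
$n=1$ both sides are $x_1\Pol_1$. Let $n\ge2$, and assume \eqref{eq:claim} for
$n-1$. Then $K_{n-1}=\QSym_{n-1}^+$, so \eqref{eq:linear} gives
$\QSym_n^+\subset K_n$. Thus $J_{n,i}\subset K_n\cap A_{n,i}$ for all $i$.

For the other inclusion we use descending induction on $i$. Let
$f\in K_n\cap A_{n,i}$. If $i=n$, then $f$ is quasisymmetric, and it has no
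constant term because $\sR_1f\in K_{n-1}$; so $f\in J_{n,n}$. If $1\le i<n$, then
\[
\sT_if\in K_{n-1}\cap A_{n-1,i-1}=J_{n-1,i-1}.
\]
By Lemma~\ref{lem:onto} there is $g\in J_{n,i}$ with $\sT_ig=\sT_if$, and then
\[
f-g\in K_n\cap A_{n,i+1}=J_{n,i+1}\subset J_{n,i}.
\]
Hence $f\in J_{n,i}$.
\end{proof}

\begin{eg}
Take $f=x_1^2x_2\in K_3\cap A_{3,2}$. In two variables,
$\sT_2f=x_1^2=x_1M_1-M_{11}$. Lemma~\ref{lem:onto} lifts $x_1$ to $-x_3(x_1+x_2)$
and $1$ to $-x_3$. So in three variables $g=-x_3(x_1+x_2)M_1+x_3M_{11}$, and
indeed $f-g=M_{21}+M_{111}$ is quasisymmetric.
\end{eg}

We will not use the Catalan count of \cite{ABB}, but it comes out of the proof.

\begin{cor}
The group $Q_{n,i}=A_{n,i}/J_{n,i}$ is free abelian of rank
$\frac{i+1}{n+1}\binom{2n-i}{n}$. In particular $\QSCoinv_n$ is free of rank
$\frac1{n+1}\binom{2n}{n}$.
\end{cor}

\begin{proof}
By \eqref{eq:claim} and Lemma~\ref{lem:onto}, the sequence
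$0\to Q_{n,i+1}\to Q_{n,i}\to Q_{n-1,i-1}\to0$ is exact for $1\le i\le n-1$. Also
$Q_{n,n}=\ZZ$ and $Q_{n,0}=Q_{n,1}$. The stated ballot numbers satisfy the
corresponding recurrence and boundary conditions.
\end{proof}

\section{$\sR$ and $\sT$ on Richardson varieties}\label{sec:geometry}

Let $n\ge2$, and regard $\Fl_{n-1}$ as the variety of flags in $E^1$, with ordered
basis $e_2,\dots,e_n$. Let $1\le i\le k\le n$ with $k\in\{i,i+1\}$, and suppose
that $V\in\Fl_n$ satisfies
\begin{equation}\label{eq:basic}
V_{i-1}\subset E^1\qquad\text{and}\qquad e_1\in V_k .
\end{equation}
Setting $W_p=V_p$ for $p<i$ and $W_p=V_{p+1}\cap E^1$ for $p\ge i$ gives the unique
$W\in\Fl_{n-1}$ with
\begin{equation}\label{eq:VW}
V_p=W_p\quad(p<i),\qquad\qquad V_p=\CC e_1\oplus W_{p-1}\quad(p\ge k).
\end{equation}
Conversely, \eqref{eq:VW} implies \eqref{eq:basic}.

\begin{defn}
For a closed, possibly reducible, subvariety $Z\subset\Fl_{n-1}$, consider the
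flags $V$ that satisfy \eqref{eq:VW} for some $W\in Z$. Call this set $\Psi_iZ$
when $k=i$, and $\PP_iZ$ when $k=i+1$.
\end{defn}

The map $V\mapsto W$ identifies $\Psi_iZ$ with $Z$. On $\PP_iZ$ the only freedom
over $W$ is the choice of the line $V_i/V_{i-1}$ in
\begin{equation}\label{eq:bundle}
V_{i+1}/V_{i-1}=\CC e_1\oplus(W_i/W_{i-1}).
\end{equation}
So $\PP_iZ\to Z$ is the projectivization of this rank two bundle. The two
summands give the sections $\Psi_iZ$ and $\Psi_{i+1}Z$.

\begin{lem}\label{lem:rich}
For $u,v\in S_{n-1}$ we have $X^{\eps_iv}_{\eps_iu}=\Psi_iX^v_u$ and
$X^{\eps_{i+1}v}_{\eps_iu}=\PP_iX^v_u$.
\end{lem}

\begin{proof}
Consider the conditions defining $X^{\eps_kv}_{\eps_iu}$, for $k\in\{i,i+1\}$.
Condition \eqref{eq:opp} at $(p,q)=(i-1,1)$ and condition \eqref{eq:schub} at
$(k,1)$ are exactly \eqref{eq:basic}. We may therefore restrict attention to flags
$V$ of the form \eqref{eq:VW}.

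For $p<i$, the conditions on $V$ at $(p,q)$ are the conditions for $W\in X^v_u$ at
$(p,q-1)$. For $p\ge k$ they are those at $(p-1,q-1)$, with $1$ added to both sides
of \eqref{eq:schub}. Conditions with second index $0$ hold trivially. Since
$k-1\le i$, every condition for $W\in X^v_u$ arises in this way.

Only the conditions with $p=i$ and $k=i+1$ remain, and these are redundant. As
$\eps_{i+1}v$ has its $1$ in position $i+1$, the right side of \eqref{eq:schub}
drops by one from $p=i+1$ to $p=i$, while the left side drops by at most one. As
$\eps_iu$ has its $1$ in position $i$, the right side of \eqref{eq:opp} is the same
for $p=i-1$ and $p=i$, while the left side cannot decrease.
\end{proof}

Let $y=(y_1,\dots,y_{n-1})$, where $y_j=-c_1(W_j/W_{j-1})$ is pulled back from $Z$.

\begin{lem}\label{lem:expand}
The ring $H^\bullet(\PP_iZ)$ is a free $H^\bullet(Z)$-module with basis $1,x_i$. In
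this basis, every $f\in\Pol_n$ expands as
\begin{equation}\label{eq:expand}
f=(\sR_if)(y)+x_i\,(\sT_if)(y).
\end{equation}
\end{lem}

\begin{proof}
The class $x_i$ restricts to the hyperplane class of each fiber, so the first
statement is the Leray--Hirsch theorem \cite[Theorem 4D.1]{Hat}. By
\eqref{eq:bundle} and the Whitney formula, $(1-x_i)(1-x_{i+1})=1-y_i$. Together
with \eqref{eq:VW} this gives
\[
x_ix_{i+1}=0,\qquad y=(x_1,\dots,x_{i-1},\,x_i+x_{i+1},\,x_{i+2},\dots,x_n).
\]
Substitute this expression for $y$ in \eqref{eq:expand}, and view both sides as
elements of $\Pol_n$. They agree at $x_i=0$ by the definition of $\sR_i$. They agree
at $x_{i+1}=0$ because $\sR_i+x_i\sT_i=\sR_{i+1}$. So their difference is a multiple
of $x_ix_{i+1}$.
\end{proof}

\section{Quasisymmetric coinvariants and the $\Omega$-flag variety}\label{sec:flag}

Let $n\ge2$, and put $Z=\HHMP_{n-1}$ and $Y_i=\PP_iZ$. By Lemma~\ref{lem:rich},
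$\HHMP_n$ is the union of the $\Psi_iZ$ and the $Y_i$. Since $Y_i$ contains
$\Psi_iZ$ and $\Psi_{i+1}Z$, we have
\[
\HHMP_n=Y_1\cup\dots\cup Y_{n-1}.
\]

\begin{lem}\label{lem:glue}
A class in $H^\bullet(\HHMP_n)$ that vanishes on every $Y_i$ is zero.
\end{lem}

\begin{proof}
Put $U_i=Y_1\cup\dots\cup Y_i$, and let $2\le i\le n-1$. Every $V\in U_{i-1}$ has
$e_1\in V_i$, and the flags in $Y_i$ with this property form $\Psi_iZ$. As
$\Psi_iZ\subset Y_{i-1}$, we get $U_{i-1}\cap Y_i=\Psi_iZ$. This is a section of
$Y_i\to Z$, hence a retract of $Y_i$. So $H^\bullet(Y_i)\to H^\bullet(\Psi_iZ)$ is
surjective.

Finitely many closed subvarieties of a projective variety can be triangulated
simultaneously \cite{Hir}, so the Mayer--Vietoris sequence applies to
$U_i=U_{i-1}\cup Y_i$. By the surjectivity just noted, its connecting maps vanish.
Thus $H^\bullet(U_i)\to H^\bullet(U_{i-1})\oplus H^\bullet(Y_i)$ is injective, and
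the lemma follows by induction on $i$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
As $\HHMP_1$ is a point, the kernel for $n=1$ is $K_1$. Let $n\ge2$. By
Lemma~\ref{lem:glue}, a polynomial $f$ vanishes in $H^\bullet(\HHMP_n)$ if and only
if it vanishes on every $Y_i$. By Lemma~\ref{lem:expand}, this happens if and only
if $\sR_if$ and $\sT_if$ vanish in $H^\bullet(\HHMP_{n-1})$ for $1\le i\le n-1$.
This is the recursion \eqref{eq:K}. So the kernel is $K_n$, which is $\QSym_n^+$ by
Theorem~\ref{thm:algebra}. Finally, $\Pol_n\to H^\bullet(\Fl_n)$ is surjective, so
$\psi^*H^\bullet(\Fl_n)\cong\Pol_n/\QSym_n^+$.
\end{proof}

\section{The quasisymmetric Schubert cycles}\label{sec:cycles}

The combinatorial steps in this section follow \cite[\S3, \S6]{NST}, and we claim
no novelty for them.

\begin{lem}\label{lem:degree}
For $\Omega\in\RTSeq_n$ and $f\in\Pol_n$ we have $\deg_{X(\Omega)}f=\Pi_\Omega f$.
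This functional depends only on $\widehat F(\Omega)$.
\end{lem}

\begin{proof}
By Lemma~\ref{lem:rich}, $X(\Omega)$ is obtained from a point by the operations
$\Psi_i$ and $\PP_i$. Let $Z\subset\Fl_{n-1}$ be smooth and irreducible. On
$\Psi_iZ$ we have $f=(\sR_if)(y)$ by \eqref{eq:VW}, so
$\deg_{\Psi_iZ}f=\deg_Z\sR_if$. Integrating \eqref{eq:expand} along the fibers gives
$\deg_{\PP_iZ}f=\deg_Z\sT_if$. The first statement follows by induction.

For the second it suffices to treat products $f=f_1(x_1)\cdots f_n(x_n)$. Label
leaf $j$ of $\widehat F(\Omega)$ by $f_j(z)$. If the left and right children of a
node have labels $g$ and $h$, label that node by
\[
\bigl(g(z)h(0)-g(0)h(z)\bigr)/z .
\]
The operator $\sT_i$ combines the $i$th and $(i+1)$st factors of $f$ by this rule,
and $\sR_i$ replaces the $i$th factor by its constant term. By induction on $n$,
then, $\Pi_\Omega f$ is the product of the constant terms of the root labels.
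\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Since $GL_n$ is connected, translation preserves fundamental classes. By
Lemma~\ref{lem:degree} we may therefore compute $\deg_{X(F)}$ from a word
\eqref{eq:sorted} that grows $F$, and this gives $\deg_{X(F)}f=\ev\sT_Ff$.

By \eqref{eq:forest}, the degree of $\fP_G$ is the number of internal nodes of $G$.
Moreover $\sT_F\fP_G=\fP_{G'}$ if $\st_{i_1}\cdots\st_{i_k}$ grows $G$ from some
forest $G'$, and $\sT_F\fP_G=0$ otherwise. The constant term is thus $1$ when
$G'=\varnothing$, that is when $G=F$, and is $0$ in all other cases. This proves
the duality, which implies that the $[X(F)]$ are linearly independent.

It remains to expand $[X(\Omega)]$. We have
\[
\sT_i\sR_j=\begin{cases}
\sR_j\sT_{i+1}&j\le i,\\
\sR_i\sT_{i+1}+\sR_{i+1}\sT_i&j=i+1,\\
\sR_{j-1}\sT_i&j\ge i+2.
\end{cases}
\]
In the first and last cases the two operators act on disjoint sets of variables.
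The middle case is the identity
\[
f(z,0,0)-f(0,0,z)=\bigl(f(0,z,0)-f(0,0,z)\bigr)+\bigl(f(z,0,0)-f(0,z,0)\bigr)
\]
in the variables $x_i,x_{i+1},x_{i+2}$, divided by $z$. Applied to two adjacent
letters of a word in $\RTSeq_n$, each rule produces words in $\RTSeq_n$ with fewer
pairs consisting of a $\st$ to the left of an $\sr$. So $\Pi_\Omega$ is a sum of
functionals of words \eqref{eq:sorted}, that is, of functionals $\deg_{X(F)}$ with
$F\in\For_n$. By Poincar\'e duality on $\Fl_n$, the class $[X(\Omega)]$ is the
corresponding sum of classes $[X(F)]$.
\end{proof}

\end{document}
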